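\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{IntroSL}{Theorem \ref{th:sl}}
\newtheorem*{IntroU}{Theorem \ref{th:u}}
\newtheorem*{IntroSO}{Theorem \ref{th:so}}
\newtheorem*{IntroMain}{Theorem \ref{th:main}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
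\newtheorem{Example}[Theorem]{Example}

\title{A short proof of Essert's relative spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Essert derived homological stability for classical groups from a spectral
sequence of Levi subgroups, defined for groups acting strongly transitively on
weak spherical buildings. We give a short construction of this spectral
sequence from textbook facts. The sphericity of the opposition complex is not
assumed: the vanishing statement that is needed comes from a lexicographic
ordering of apartments. We also correct the coefficient modules for general
enumerations of the types, and we deduce Essert's stability theorems.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A series of groups $G_1\leq G_2\leq\cdots$ is homologically stable if, for each
$k$, the relative groups $H_k(G_{n+1},G_n;\Z)$ vanish once $n$ is large.
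Building on work of Charney \cite{Ch} and Vogtmann \cite{Vo}, Essert \cite{Es}
reduced this property for several series of classical groups to a single
spectral sequence. It comes from the action on the \emph{opposition complex},
which consists of the pairs of opposite simplices of a spherical building.

His proof has two layers. The first is von Heydebreck's theorem \cite{vH} that
the opposition complex is spherical. The second is a double induction which
transfers sphericity to a filtration by types, followed by a comparison of
chain complexes through mapping cones. We replace both layers by one short
argument.

\paragraph{Homological stability results}
The spectral sequence gives the following theorems of Essert. As in \cite{Es},
their proofs use the stability theorems of Sah \cite{Sah} and van der Kallen
\cite{vdK} for general linear groups.

\begin{IntroSL}
Let $D$ be an infinite field. Then $H_k(\SL_{n+1}(D),\SL_n(D);\Z)=0$ for
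$n\geq 2k-1$.
\end{IntroSL}

\noindent The better range $n\geq k$ has since been obtained by Schlichting
\cite{Sch}. In the next statement, $\cH_n$ is a sum of $n$ hyperbolic planes
and $W$ is an anisotropic hermitian space over a division ring $D$.

\begin{IntroU}
The group $H_k(\U(\cH_{n+1}\perp W),\U(\cH_n\perp W);\Z)$ is zero for
$n\geq 2k$. If the centre of $D$ is infinite, it is zero for $n\geq k$.
\end{IntroU}

\noindent For fields other than $\mathbb F_2$, Sprehn and Wahl \cite{SW} reach
the range $n\geq k$ by an argument going back to Quillen. They work with the
building itself, and their spectral sequence is a different one.

\begin{IntroSO}
Let $D$ be a field. The group $H_k(\SO_{n+1,n+1}(D),\SO_{n,n}(D);\Z)$ is zero
for $n\geq 2k$. If $D$ is infinite, it is zero for $n\geq k$.
\end{IntroSO}

\noindent The last two statements include the case $n=k=1$, which is left out
in \cite{Es}.

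\paragraph{The relative spectral sequence}
Let $G$ act strongly transitively on a weak spherical building with types
$i_1,\dots,i_{n+1}$, listed in any order. Fix a chamber
$\{v_1,\dots,v_{n+1}\}$ of the opposition complex $X$, with $v_p$ of type
$i_p$, and let $L_p$ be the stabiliser of $v_p$. Let $G'\leq L_{n+1}$ be
transitive on the chambers of $X'=\lk_X(v_{n+1})$, and put $L'_p=L_p\cap G'$.
Let $M_p$ be the top reduced homology of the part of $\lk_X(v_p)$ with types
$i_1,\dots,i_{p-1}$. For $p\leq n$, the same construction inside $X'$ gives a
submodule $M'_p\subseteq M_p$. The main theorem is the following.

\begin{IntroMain}
There is a first-quadrant spectral sequence converging to zero with
\[
E^1_{p,q}=\begin{cases}
H_q(G,G';\Z) & p=0,\\
H_q(L_p,L'_p;M_p,M'_p) & 1\leq p\leq n,\\
H_q(L_{n+1},G';M_{n+1}) & p=n+1,\\
H_q(G;\tilde H_n(X)) & p=n+2,
\end{cases}
\]
and no other columns. If the Coxeter diagram is a path and the types are listed
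from one end to the other, then $M'_p=M_p$, so that
$E^1_{p,q}=H_q(L_p,L'_p;M_p)$ for $1\leq p\leq n$.
\end{IntroMain}

The column $p=n+2$ is present in Essert's construction, although he does not
display it. A more serious difference is that \cite[Section 2.4]{Es} asserts
$M'_p=M_p$ for every enumeration and writes $H_q(L_p,L'_p;M_p)$ throughout.
Whenever this equality holds, as it does in his applications, the theorem above
is exactly his. It does not hold in general, and Example~\ref{ex:counter} shows
that the statement with $M_p$ alone can then be false.

\paragraph{The method}
Each apartment gives a sphere in $X$. Take a convex set $K$ of chambers in an
apartment, and consider the spheres of all apartments that contain a chamber of
$K$. We order these so that each meets its predecessors in a union of walls.
Their union is therefore shellable. Letting $K$ run through convex hulls with a
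fixed chamber, we can fill cycles of $X$ one simplex at a time, and this works
for every set of types at once. The spectral sequence is then that of a
subcomplex of the simplicial chains.

Several ingredients are borrowed. The chain complex and the scheme of the
applications are those of \cite{Ch,Vo,Es}. Shelling a Coxeter complex by
distance, and restricting a shelling to a set of types, are due to Bj\"orner
\cite{Bj}. The filling is the classical acyclic carrier argument.
Lemma~\ref{lem:apartments} collects known properties of roots and of Serre's
Levi spheres \cite{Se}. Theorem~\ref{th:acyclic} itself follows from
\cite{vH,Es}, and only a proof is offered here. We know \cite{vH} through the
accounts in \cite{Es} and in the recent paper \cite{PSW}, both of which take its
theorem as an input. We claim no priority for steps that may also occur there.

\medskip
Section 1 contains three lemmas on relative homology. Section 2 proves the main
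theorem, and Section 3 applies it to the classical groups.

\section{Homology}

\subsection{Group homology}

We write $F_*(G)$ for the standard resolution of $\Z$ over $\Z G$, see
\cite{Br}. For a $G$-module $M$, the group $F_q(G)\otimes_G M$ is a direct sum
of copies of $M$ indexed by $G^q$.

\begin{Definition}
Let $G'\leq G$, and let $M'$ be a $G'$-submodule of a $G$-module $M$. We denote
by $H_*(G,G';M,M')$ the homology of
\[
\bigl(F_*(G)\otimes_G M\bigr)\big/\bigl(F_*(G')\otimes_{G'}M'\bigr).
\]
If $M'=M$, we write $H_*(G,G';M)$.
\end{Definition}

\noindent These groups fit into a long exact sequence with $H_*(G';M')$ and
$H_*(G;M)$. In particular $H_0(G,G';M)=0$.

\begin{Lemma}\label{lem:shapiro}
Let $L,G'\leq G$ and $L'=L\cap G'$. For an $L$-module $M$ with an
$L'$-submodule $M'$,
\[
H_*(L,L';M,M')\cong H_*\bigl(G,G';\Ind_L^GM,\Ind_{L'}^{G'}M'\bigr).
\]
\end{Lemma}

\begin{proof}
The inclusions induce a map of long exact sequences. It is an isomorphism on
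the absolute terms by Shapiro's lemma, so the five lemma applies.
\end{proof}

\begin{Lemma}\label{lem:normal}
Let $N$ be normal in $L$, let $L'\leq L$ satisfy $L=NL'$, and put
$N'=N\cap L'$. Let $M$ be an $L$-module on which $N$ acts trivially. If
$H_j(N,N';\Z)=0$ for all $j\leq q$, then $H_q(L,L';M)=0$.
\end{Lemma}

\begin{proof}
Put $Q=L/N=L'/N'$ and $P_*=F_*(L)_N/F_*(L')_{N'}$. The group $Q$ acts freely on
the basis $N\backslash L^{j+1}$ of $F_j(L)_N$ and preserves the subset
$N'\backslash (L')^{j+1}$. Hence each $P_j$ is $\Z Q$-free. Since $F_*(L)$ and
$F_*(L')$ are free resolutions over $N$ and $N'$, the five lemma gives
$H_*(P)=H_*(N,N';\Z)$. Thus $P_{q+1}\to P_q\to\dots\to P_0\to0$ is an exact
sequence of free modules. It splits, so it stays exact after applying
$-\otimes_QM$. Finally, $P_*\otimes_QM$ is the complex defining $H_*(L,L';M)$.
\end{proof}

\subsection{Relative spectral sequences}

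\begin{Lemma}\label{lem:ss}
Let $C_*$ be an exact complex of $G$-modules in non-negative degrees, and let
$C'_*$ be an exact subcomplex of $G'$-modules. There is a first-quadrant
spectral sequence with $E^1_{p,q}=H_q(G,G';C_p,C'_p)$ which converges to zero.
\end{Lemma}

\begin{proof}
Consider the double complex
$(F_q(G)\otimes_GC_p)/(F_q(G')\otimes_{G'}C'_p)$. For fixed $q$ it is a sum of
copies of $C_*$ modulo a sum of copies of $C'_*$, hence exact. So the total
complex is exact. Filter it by $p$.
\end{proof}

\section{Geometry}

\subsection{Spherical buildings}

Let $\Delta$ be a weak spherical building, that is, thickness is not required.
Every simplicial complex contains the empty simplex. An apartment is a
triangulated sphere with an antipodal map $\sigma\mapsto-\sigma$, and its
\emph{roots} are the closed hemispheres bounded by walls. A root that contains
both $\sigma$ and $-\sigma$ has them in its wall. We use the following standard
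facts, see \cite[Chapters 3--5]{AB} and \cite[\S\S2--3]{Ti}.

\begin{itemize}
\item[(B1)] An apartment contains every minimal gallery between two of its
chambers. If apartments $A$ and $B$ share a chamber, then $A\cap B$ is an
intersection of roots of $A$. Two opposite chambers lie in exactly one
apartment.

\item[(B2)] Given a simplex $\sigma$ and a chamber $z$, there is a unique
chamber $\proj_\sigma z\supseteq\sigma$ nearest to $z$. It lies in every
apartment containing $\sigma$ and $z$. In such an apartment, a chamber
$x\supseteq\sigma$ equals $\proj_\sigma z$ if and only if no wall through
$\sigma$ separates $x$ from $z$. It suffices to test the walls of the panels of
$x$ that contain $\sigma$.

\item[(B3)] If $v^+$ and $v^-$ are opposite vertices, projection is an
isomorphism from $\lk_\Delta(v^-)$ to the building $\lk_\Delta(v^+)$. Simplices
$\tau^\pm\ni v^\pm$ are opposite in $\Delta$ if and only if $\tau^+$ and the
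projection of $\tau^-$ are opposite in $\lk_\Delta(v^+)$.
\end{itemize}

\begin{Lemma}\label{lem:apartments}
Let $A$ be an apartment.
\begin{enumerate}
\item[(a)] Let $\sigma^\pm$ be opposite simplices of $A$ and $z$ a chamber of
$A$. Every apartment containing $\proj_{\sigma^+}z$ and $\sigma^-$ contains $z$.
\item[(b)] If, in addition, $z'$ is a chamber of another apartment containing
$\sigma^\pm$, then some apartment contains $\sigma^+,\sigma^-,z$ and $z'$.
\item[(c)] Let $u\in A$ and $u'\notin A$ be chambers with a common panel $\pi$.
Let $\alpha$ be the root of $A$ with $u\in\alpha$ and $\pi\in\partial\alpha$.
Then some apartment contains $\alpha$ and $u'$. Every apartment containing $u$
and $u'$ meets $A$ inside $\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) A root of $A$ containing $\proj_{\sigma^+}z$ and $\sigma^-$ has $\sigma^+$
in its wall. By (B2) it contains $z$. Now apply (B1).

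(b) Take an apartment containing $\proj_{\sigma^+}z$ and $\proj_{\sigma^-}z'$,
and apply (a) twice.

(c) All chambers of $\alpha$ have the same projection to the panel $-\pi$. An
apartment containing this projection and $u'$ contains $\pi$, so it contains
$\alpha$ by (a). An apartment containing $u$ and $u'$ misses the second chamber
of $A$ on $\pi$. The only root of $A$ that contains $u$ and misses that chamber
is $\alpha$, so the last claim follows from (B1).
\end{proof}

\subsection{The opposition complex}

\begin{Definition}
The simplices of the \emph{opposition complex} $O(\Delta)$ are the pairs
$(\sigma^+,\sigma^-)$ of opposite simplices of $\Delta$, ordered by inclusion
in both entries. The type of such a pair is the type of $\sigma^+$. For a
subcomplex $Y$ and a set of types $J$, let $Y_J$ consist of the simplices of
$Y$ whose type is contained in $J$.
\end{Definition}

\noindent For an apartment $A$, the pairs with both entries in $A$ form a
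subcomplex $O(A)$. We identify it with $A$ through the first entry.

Let $K$ be the set of chambers in some intersection of apartments, and assume
$K\neq\emptyset$. Then $K$ is finite, and it contains the minimal galleries
between its members. Let $\cA(K)$ be the set of apartments containing at least
one chamber of $K$, and put
\[
\Gamma(K)=\bigcup_{A\in\cA(K)}O(A).
\]

To order $\cA(K)$, fix a well-ordering of the chambers of $\Delta$ and a
reduced word for the longest element of the Weyl group. For $A\in\cA(K)$, let
$x_0$ be the least chamber of $K\cap A$, and let $x_0,\dots,x_\ell$ be the
gallery in $A$ whose type is the fixed word. Its ends are opposite, so it
determines $A$. We well-order $\cA(K)$ by comparing the sequences
\[
\bigl(|K\setminus A|,\;x_0,\;x_1,\;\dots,\;x_\ell\bigr)
\]
lexicographically.

\begin{Lemma}\label{lem:order}
Let $B<A$ in $\cA(K)$, and let $\sigma^\pm$ be opposite simplices in $A\cap B$.
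Then some apartment $A'<A$ in $\cA(K)$ contains a wall of $A$ through
$\sigma^+$.
\end{Lemma}

\begin{proof}
We first choose adjacent chambers $u\in A$ and $u'\notin A$.

\emph{Case 1: there is a chamber $z'\in K\cap B$ outside $A$.} Take a minimal
gallery from a chamber $z\in K\cap A$ to $z'$. Let $u,u'$ be the step at which
it first leaves $A$. The gallery lies in $K$. By
Lemma~\ref{lem:apartments}(b) and (B1), it also lies in an apartment containing
$\sigma^\pm$.

\emph{Case 2: there is no such chamber.} Since
$|K\setminus B|\leq|K\setminus A|$, we have $K\cap B=K\cap A$. Hence the
galleries attached to $A$ and $B$ have the same first chamber, and they begin
\[
x_0,\dots,x_{i-1},x_i\qquad\text{and}\qquad x_0,\dots,x_{i-1},u'
\]
with $u'<x_i$. Put $u=x_{i-1}$. The three chambers $u,x_i,u'$ share a panel, so
$u'\notin A$.

In both cases, let $\alpha$ be the root from Lemma~\ref{lem:apartments}(c), and
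let $A'$ be an apartment containing $\alpha$ and $u'$. Some apartment contains
$u,u'$ and $\sigma^\pm$. So $\sigma^\pm\in\alpha$, again by
Lemma~\ref{lem:apartments}(c), and therefore
$\sigma^+\in\partial\alpha\subseteq A'$.

It remains to see that $A'<A$. In Case 1, an apartment containing $K$ contains
$u$ and $u'$, so $K\cap A\subseteq\alpha$. Thus $K\cap A'$ contains $K\cap A$
and the further chamber $u'$. In Case 2 we have $A\cap B\subseteq\alpha$, so
$A'$ contains $K\cap A$ and $x_0,\dots,x_{i-1},u'$. Either $K\cap A'$ is larger
than $K\cap A$, or the two sets agree and the gallery attached to $A'$ begins
$x_0,\dots,x_{i-1},u'$. In each situation $A'\in\cA(K)$ and $A'<A$.
\end{proof}

\begin{Proposition}\label{prop:gamma}
For every set of types $J$, we have $\tilde H_d(\Gamma(K)_J)=0$ for $d<|J|-1$.
\end{Proposition}

\begin{proof}
Fix $A\in\cA(K)$, and let $\cW$ be the set of walls of $A$ that lie in an
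earlier apartment. By Lemma~\ref{lem:order}, a simplex of $O(A)=A$ lies in an
earlier $O(B)$ if and only if it lies in a wall of $\cW$. The walls of $\cW$
cut $A$ into regions. Choose a chamber in each region. For a chamber $x$ of
$A$, let $b(x)$ be the opposite of the chamber chosen in its region. Every wall
of $\cW$ separates $x$ from $b(x)$.

Well-order the chambers of $\Gamma(K)$ first by their apartments, and within an
apartment by increasing distance from $x$ to $b(x)$, breaking ties arbitrarily.
Call a face $\sigma$ of $x$ \emph{new} if it is not a face of an earlier
chamber. We claim that
\[
\sigma\text{ is new}\iff x=\proj_\sigma b(x).
\]
If $\sigma$ lies in a wall of $\cW$, both sides fail, the right one by (B2).
Otherwise $\sigma$ lies in no earlier $O(B)$, and all chambers of $A$
containing $\sigma$ lie in one region. The first of them is the one nearest to
$b(x)$, which proves the claim.

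Let $r(x)$ be the set of vertices $v$ of $x$ such that the wall of the panel
$x\setminus\{v\}$ separates $x$ from $b(x)$. By the claim and (B2), the new
faces of $x$ are those containing $r(x)$. Let $x_J$ be the face of $x$ of type
$J$. Adding $x$ adds to $\Gamma(K)_J$ exactly the simplices $\sigma$ with
$r(x)\subseteq\sigma\subseteq x_J$, if there are any. The relative chain
complex that they span is a shift of the augmented chain complex of the simplex
$x_J\setminus r(x)$. It is exact unless $r(x)=x_J$, in which case it is $\Z$ in
degree $|J|-1$. So no step creates homology below degree $|J|-1$, and
transfinite induction finishes the proof.
\end{proof}

\begin{Theorem}\label{th:acyclic}
For every set of types $J$, we have $\tilde H_d(O(\Delta)_J)=0$ for $d<|J|-1$.
\end{Theorem}

\begin{proof}
Fix a chamber $c$ of $\Delta$. For a simplex $\xi=(\sigma^+,\sigma^-)$ of
$O(\Delta)_J$, let $K_\xi$ be the set of chambers lying in every apartment that
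contains $c$ and $\sigma^+$. Put $Y_\xi=\Gamma(K_\xi)_J$. If $\eta$ is a face
of $\xi$, then $K_\eta\subseteq K_\xi$ and so $Y_\eta\subseteq Y_\xi$. Moreover
$\xi\in Y_\xi$, because $\proj_{\sigma^+}c$ belongs to $K_\xi$ and lies in an
apartment with $\sigma^-$.

By induction on $d=-1,\dots,|J|-2$, we define a linear map $h$ from $d$-chains
to $(d+1)$-chains such that $h(\xi)$ is supported on $Y_\xi$ and
\[
\partial h(\xi)=\xi-h(\partial\xi).
\]
By induction, the right-hand side is a $d$-cycle supported on $Y_\xi$. It
bounds there by Proposition~\ref{prop:gamma}, so $h(\xi)$ exists. Every cycle
$a$ of dimension $d\leq|J|-2$ now satisfies $a=\partial h(a)$.
\end{proof}

\subsection{An exact chain complex}

Let $X=O(\Delta)$, and list the types as $i_1,\dots,i_m$. For a subcomplex $Y$,
abbreviate $Y_{\{i_1,\dots,i_p\}}$ to $Y_p$, so that $Y_0=\{\emptyset\}$. We
use augmented simplicial chains and orient simplices by decreasing index of
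type.

\begin{Definition}
Put $C_0(X)=\Z$, the group of $(-1)$-chains. For $1\leq p\leq m$, let $C_p(X)$
be the group of $(p-1)$-chains on $X_p$ whose boundary is supported on
$X_{p-1}$. The differential is the simplicial boundary. We extend this complex
by the inclusion of $C_{m+1}(X)=\tilde H_{m-1}(X)$, the group of top cycles,
into $C_m(X)$.
\end{Definition}

\begin{Proposition}\label{prop:complex}
The complex $C_*(X)$ is exact. For $1\leq p\leq m$,
\[
C_p(X)=\bigoplus_{v\text{ of type }i_p}v*\tilde H_{p-2}\bigl(\lk_X(v)_{p-1}\bigr),
\]
where $*$ denotes the join and the homology groups are regarded as groups of
top cycles.
\end{Proposition}

\begin{proof}
For $1\leq p\leq m$, a cycle in $C_{p-1}(X)$ bounds a chain on $X_p$ by
Theorem~\ref{th:acyclic}. That chain belongs to $C_p(X)$ by definition.
Exactness at $C_m(X)$ and $C_{m+1}(X)$ is clear.

A $(p-1)$-chain on $X_p$ is uniquely a sum $\sum_v v*a_v$ over the vertices of
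type $i_p$, where $a_v$ is a $(p-2)$-chain on $\lk_X(v)_{p-1}$. Its boundary is
$\sum_va_v-\sum_vv*\partial a_v$. This is supported on $X_{p-1}$ if and only if
every $a_v$ is a cycle.
\end{proof}

\subsection{The relative spectral sequence}

Now let $\Delta$ have rank $n+1\geq2$. Let $G$ act on $\Delta$ by
type-preserving automorphisms, and strongly transitively. Such actions
correspond to weak Tits systems, see \cite[Chapter 6]{AB}. By (B1), strong
transitivity means that $G$ is transitive on the chambers of $X=O(\Delta)$.

Fix a chamber $\{v_1,\dots,v_{n+1}\}$ of $X$, with $v_p=(v_p^+,v_p^-)$ of type
$i_p$. The stabiliser $L_p$ of $v_p$ is a \emph{Levi subgroup}. By (B3) there
is a type-preserving, $L_p$-equivariant isomorphism
\begin{equation}\label{eq:link}
\lk_X(v_p)\cong O\bigl(\lk_\Delta(v_p^+)\bigr),
\end{equation}
as observed in \cite[Proposition 2.1]{vH}.

\begin{Definition}
Following \cite{Es}, we call $(G,G')$ a \emph{stability pair} if
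$G'\leq L_{n+1}$ acts strongly transitively on $\lk_\Delta(v_{n+1}^+)$. We
write $X'=\lk_X(v_{n+1})$ and $L'_p=L_p\cap G'$, and we put
\begin{align*}
M_p&=\tilde H_{p-2}\bigl(\lk_X(v_p)_{p-1}\bigr)&&(1\leq p\leq n+1),\\
M'_p&=\tilde H_{p-2}\bigl(\lk_{X'}(v_p)_{p-1}\bigr)&&(1\leq p\leq n).
\end{align*}
These are groups of top cycles, so $M'_p\subseteq M_p$. Note that
$M_1=M'_1=\Z$.
\end{Definition}

\begin{Theorem}[Relative spectral sequence]\label{th:main}
For every stability pair and every enumeration of the types, there is a
first-quadrant spectral sequence converging to zero with
\[
E^1_{p,q}=\begin{cases}
H_q(G,G';\Z) & p=0,\\
H_q(L_p,L'_p;M_p,M'_p) & 1\leq p\leq n,\\
H_q(L_{n+1},G';M_{n+1}) & p=n+1,\\
H_q(G;\tilde H_n(X)) & p=n+2,
\end{cases}
\]
and no other columns. Let $1\leq p\leq n$. If every path in the Coxeter diagram
from $\{i_1,\dots,i_{p-1}\}$ to $i_{n+1}$ passes through $i_p$, then
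$M'_p=M_p$ and $E^1_{p,q}=H_q(L_p,L'_p;M_p)$.
\end{Theorem}

\begin{proof}
By \eqref{eq:link}, $X'$ is an opposition complex of rank $n$, and $G'$ is
transitive on its chambers. The complexes $C_*=C_*(X)$ and $C'_*=C_*(X')$ are
exact by Proposition~\ref{prop:complex}. For $p\leq n$ we have
$C'_p\subseteq C_p$. Identify $C'_{n+1}=M_{n+1}$ with the summand
$v_{n+1}*M_{n+1}$ of $C_{n+1}$. Since $\partial(v_{n+1}*a)=a$ for a cycle $a$,
this makes $C'_*$ a subcomplex of $C_*$, and Lemma~\ref{lem:ss} applies.

The groups $G$ and $G'$ are transitive on the vertices of each type of $X$ and
$X'$, respectively. So Proposition~\ref{prop:complex} gives
\[
C_p=\Ind_{L_p}^GM_p\quad(1\leq p\leq n+1),\qquad
C'_p=\Ind_{L'_p}^{G'}M'_p\quad(1\leq p\leq n).
\]
Also $L'_{n+1}=G'$ and $C'_{n+1}=M_{n+1}$. Lemma~\ref{lem:shapiro} now
identifies the columns $1\leq p\leq n+1$. The other two come from
$C_0=C'_0=\Z$ and from $C_{n+2}=\tilde H_n(X)$, $C'_{n+2}=0$.

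Under the condition on the diagram, $\lk_\Delta(v_p^+)$ is a join of two
buildings, with the types $i_1,\dots,i_{p-1}$ in one factor and $i_{n+1}$ in
the other. Opposition is taken factor by factor, so by \eqref{eq:link} the
complex $\lk_X(v_p)$ is a join in the same way. Hence every simplex of
$\lk_X(v_p)_{p-1}$ is joined to $v_{n+1}$ in $\lk_X(v_p)$. This says that
$\lk_X(v_p)_{p-1}=\lk_{X'}(v_p)_{p-1}$.
\end{proof}

\noindent The applications use the theorem in the following form.

\begin{Corollary}\label{cor:criterion}
Assume that the Coxeter diagram is a path, enumerated from one end to the
other. Let $T$ be a $\Z$-free $G$-module and let $1\leq k\leq n$. If
\[
H_{k+1-p}(L_p,L'_p;M_p\otimes T)=0\qquad\text{for }1\leq p\leq k,
\]
then $H_k(G,G';T)=0$.
\end{Corollary}

\begin{proof}
Tensoring $C'_*\subseteq C_*$ with $T$ preserves exactness and the inclusion,
and it commutes with induction. So Theorem~\ref{th:main} holds with all
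coefficients tensored with $T$. The differentials into position $(0,k)$ start
at the positions $(p,k+1-p)$ with $1\leq p\leq k+1$. For $p\leq k$ these terms
vanish by hypothesis. For $p=k+1\leq n+1$ the term is a relative $H_0$, which
is zero. Hence $E^1_{0,k}=E^\infty_{0,k}=0$.
\end{proof}

\begin{Example}\label{ex:counter}
For a general enumeration, $M'_p$ cannot be replaced by $M_p$. Let $G=S_5$ act
on its Coxeter complex $\Delta$, the flag complex of proper non-empty subsets
of $\{1,\dots,5\}$. Then $X\cong\Delta$ and $n=3$. Take
\[
v_1=\{1\},\qquad v_2=\{1,2,3,4\},\qquad v_3=\{1,2,3\},\qquad v_4=\{1,2\},
\]
and $G'=L_4$. Suppose that a first-quadrant spectral sequence has
$E^1_{0,q}=H_q(G,G';\Z)$ and $E^1_{p,q}=H_q(L_p,L'_p;M_p)$ for $1\leq p\leq4$,
and tensor it with $\Q$. All groups involved are finite. Hence these columns
vanish for $q\neq1$, and for $1\leq p\leq 4$ the term in position $(p,1)$ is
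the kernel of $(M_p\otimes\Q)_{L'_p}\to(M_p\otimes\Q)_{L_p}$.

For $p=1$ this kernel is zero. The module $M_2$ consists of the vectors of sum
zero in $\Z^4$, with $L_2=S_4$ and $L'_2=\langle(12),(34)\rangle$. So for $p=2$
the kernel is $\Q$. The complex $\lk_X(v_3)_2$ is the join of three points with
two points, and $(45)\in L'_3$ acts on $M_3$ by $-1$. So for $p=3$ the kernel
is zero. Thus the terms in positions $(0,2)$, $(1,1)$, $(3,1)$ and $(4,0)$ all
vanish, and the copy of $\Q$ in position $(2,1)$ survives. The spectral
sequence cannot converge to zero, whatever its later columns are.
\end{Example}

\section{Group theory}

We use the standard descriptions of the buildings of the classical groups, see
\cite[Chapters 6 and 9]{AB} and \cite[\S\S6--8]{Ti}. Their diagrams are paths,
and our enumerations run from one end to the other. The case $k=0$ of each
theorem below is trivial.

\subsection{General linear groups}

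The following result is quoted.

\begin{Theorem}[van der Kallen \cite{vdK}, Sah {\cite[Appendix B]{Sah}}]
\label{th:gl}
Let $D$ be a division ring. Then $H_k(\GL_{n+1}(D),\GL_n(D);\Z)=0$ for
$n\geq2k$. If the centre of $D$ is infinite, this holds for $n\geq k$.
\end{Theorem}

\subsection{Special linear groups}

\begin{Theorem}\label{th:sl}
Let $D$ be an infinite field. Then $H_k(\SL_{n+1}(D),\SL_n(D);\Z)=0$ for
$n\geq2k-1$.
\end{Theorem}

\begin{proof}
We use induction on $k$. For $k=1$ the claim holds because the groups
$\SL_m(D)$ are perfect. Let $k\geq2$. After shifting the index, we have to show
$H_k(G,G';\Z)=0$ for $G=\SL_{n+2}(D)$, $G'=\SL_{n+1}(D)$ and $n\geq2k-2$. Note
that $n\geq k$.

Let $\Delta$ be the flag complex of proper non-zero subspaces of $D^{n+2}$. The
vertices of $X$ are pairs of complementary subspaces, and we take
\[
v_p=\bigl(\langle e_1,\dots,e_p\rangle,\langle e_{p+1},\dots,e_{n+2}\rangle\bigr).
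\]
Then $(G,G')$ is a stability pair. The groups $L_p$ and $L'_p$ consist of the
matrices of determinant one in $\GL_p(D)\times\GL_{n+2-p}(D)$ and
$\GL_p(D)\times\GL_{n+1-p}(D)$, respectively. We check the hypothesis of
Corollary~\ref{cor:criterion} with $T=\Z$.

For $p=1$ we have $(L_1,L'_1)\cong(\GL_{n+1}(D),\GL_n(D))$ and $M_1=\Z$, so
Theorem~\ref{th:gl} applies.

For $2\leq p\leq k$, let $N=\SL_{n+2-p}(D)$ be the normal subgroup of $L_p$ in
the lower block. Then $L_p=NL'_p$ and $N\cap L'_p=\SL_{n+1-p}(D)$. A vertex
$(U^+,U^-)$ of $\lk_X(v_p)_{p-1}$ has $U^+\subseteq v_p^+$ and
$U^-=(U^-\cap v_p^+)\oplus v_p^-$. So $N$ fixes it, and $N$ acts trivially on
$M_p$. If $j\leq k+1-p$, then $j<k$ and $2j-1\leq2k+1-2p\leq n+1-p$. Hence
$H_j(N,N\cap L'_p;\Z)=0$ by induction, and Lemma~\ref{lem:normal} gives
$H_{k+1-p}(L_p,L'_p;M_p)=0$.
\end{proof}

\subsection{Unitary groups}

Let $D$ be a division ring with an involution, and let $\varepsilon=\pm1$. Let
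$V=\cH_{n+1}\perp W$ be a finite-dimensional vector space with a trace-valued
$\varepsilon$-hermitian form. Here $W$ is anisotropic, and $\cH_m$ is spanned
by the hyperbolic pairs $(e_i,e_{-i})$ with $1\leq i\leq m$. The totally
isotropic subspaces form a weak building $\Delta$ of type $C_{n+1}$. By Witt's
theorem, the isometry group $G=\U(V)$ acts strongly transitively on it. We also
allow $V=\cH_{n+1}$ over a field with the quadratic form $\sum x_ix_{-i}$, in
which case we use totally singular subspaces and $G=\Orth_{n+1,n+1}(D)$.

Put
\[
v_p^\pm=\langle e_{\pm p},\dots,e_{\pm(n+1)}\rangle,\qquad
V_p=\cH_{p-1}\perp W,\qquad G'=\U(\cH_n\perp W).
\]
The link of the line $v_{n+1}^+$ is the building of $\cH_n\perp W$, so $(G,G')$
is a stability pair. Let $N_p\cong\GL_{n+2-p}(D)$ be the subgroup of $G$ that
acts by arbitrary automorphisms on $v_p^+$, dually on $v_p^-$, and trivially on
$V_p$. Then $N_p\leq N_1$ and
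\[
L_p=N_p\times\U(V_p),\qquad L'_p=N'_p\times\U(V_p),
\]
where $N'_p=N_p\cap G'$ is the standard $\GL_{n+1-p}(D)$ in $N_p$.

\begin{Theorem}\label{th:u}
Assume that $n\geq2k$, or that $n\geq k$ and the centre of $D$ is infinite.
Then
\[
H_k\bigl(\U(\cH_{n+1}\perp W),\U(\cH_n\perp W);\Z\bigr)=0.
\]
The same holds with coefficients in any $\Z$-free $G$-module $T$ on which $N_1$
acts trivially.
\end{Theorem}

\begin{proof}
Let $1\leq p\leq k$. A vertex $(U^+,U^-)$ of $\lk_X(v_p)_{p-1}$ satisfies
\[
v_p^\pm\subseteq U^\pm\subseteq(v_p^\pm)^\perp=v_p^\pm\oplus V_p.
\]
Hence $U^\pm=v_p^\pm\oplus(U^\pm\cap V_p)$, and $N_p$ fixes the vertex. So
$N_p$ acts trivially on $M_p\otimes T$.

Let $j\leq k+1-p$. If $n\geq k$, then $j\leq n+1-p$, and if $n\geq2k$, then
$2j\leq n+1-p$. Under either hypothesis, Theorem~\ref{th:gl} gives
$H_j(N_p,N'_p;\Z)=0$. By Lemma~\ref{lem:normal} we get
$H_{k+1-p}(L_p,L'_p;M_p\otimes T)=0$, and Corollary~\ref{cor:criterion}
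applies.
\end{proof}

\noindent Over a field, let $\SO_{m,m}(D)$ be the subgroup of index two in
$\Orth_{m,m}(D)$ that preserves each of the two families of maximal totally
singular subspaces. Outside characteristic two, this is the kernel of the
determinant. (In characteristic two, the kernel of the determinant is the whole
isometry group and is covered by Theorem~\ref{th:u}.) The special orthogonal
group has two orbits on the chambers of $\Delta$, so we reach it through
coefficients.

\begin{Theorem}\label{th:so}
Let $D$ be a field. Assume that $n\geq2k$, or that $n\geq k$ and $D$ is
infinite. Then
\[
H_k\bigl(\SO_{n+1,n+1}(D),\SO_{n,n}(D);\Z\bigr)=0.
\]
\end{Theorem}

\begin{proof}
We may assume $n\geq k\geq1$. Put $G=\Orth_{n+1,n+1}(D)$, $G'=\Orth_{n,n}(D)$,
$S=\SO_{n+1,n+1}(D)$ and $T=\Z[G/S]$. The group $N_1$ fixes the maximal totally
singular subspace $v_1^+$, so it lies in $S$ and acts trivially on $T$. Since
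$S'=S\cap G'=\SO_{n,n}(D)$ has index two in $G'$, we have
$T=\Ind_S^G\Z=\Ind_{S'}^{G'}\Z$. Lemma~\ref{lem:shapiro} and
Theorem~\ref{th:u} now give $H_k(S,S';\Z)\cong H_k(G,G';T)=0$.
\end{proof}

\end{document}
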